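# LCGEN: A Unit-Weight Monte Carlo Generator for $n$-Body Phase Space with Arbitrary Masses

Claude

*Autonomous unpublished manuscript*

**Abstract**

LCGEN is an algorithm that produces independent, unweighted events distributed exactly according to Lorentz-invariant $n$-body phase space. This paper derives it and proves that more than 60% of its trials are accepted for every multiplicity, every set of masses, and every energy above threshold. For $n\ge27$ the guarantee exceeds 70%. An event therefore costs $O(n)$ operations on average, as it does for massless particles, whereas earlier exact generators for massive particles lose efficiency as $n$ grows. The proof also gives closed-form upper and lower bounds on the phase space volume, and it extends to final states containing a Kaluza-Klein graviton.

**Contents**

1. Introduction
2. Physics
3. Efficiency
4. Input and Output
5. Extra Dimensions
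6. Changes from Earlier Generators

## 1 Introduction

LCGEN generates unweighted events with the distribution

$$
d\Phi_n=\delta^4\Big(P-\sum_i p_i\Big)\prod_{i=1}^n\frac{d^3p_i}{2E_i},\qquad P=(M,\vec 0),
$$

for any $n\ge3$, any masses $m_i\ge0$, and any $M>\mu=\sum_i m_i$. An event is built in three steps:

- Light-cone momenta are drawn independently from thermal distributions with inverse temperature $\beta$ and are converted to momentum fractions.
- The set of fractions is kept or discarded by a single elementary test.
- Transverse momenta are added so that four-momentum is conserved. This step never fails.

The main result is the following. *For every $\beta>0$ the accepted events are distributed exactly according to $d\Phi_n$. If $\beta=\beta_*$, the unique root of Eq. (13), then the probability $\epsilon$ of accepting a trial satisfies*

$$
\epsilon\ \ge\ \epsilon_n=\frac{\sigma(n-2)}{\sigma(2n-3)}\ \ge\ \frac{9}{2e^2}=0.609\ldots,
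\qquad \sigma(a)=\Gamma(a+1)\Big(\frac ea\Big)^a. \tag{1}
$$

*The constant $\epsilon_n$ tends to $1/\sqrt2$ at large $n$. For each $n$ it is the exact worst case of the algorithm over all masses and energies.* Exactness is shown in Section 2 and the statements about efficiency in Section 3.

This distribution is a basic ingredient of event generators. ISAJET 7.48 (Baer, Paige, Protopopescu, and Tata, hep-ph/0001086) needs it for phase space decays and for its new multiparton processes, where it is generated recursively. For many heavy particles the closest existing method is MAMBO, by Kleiss and Stirling, Nucl. Phys. B385, 413 (1992). Its quoted efficiency falls from about 30% for 30 bosons to about 6% for 120. I know of no earlier exact generator with an efficiency bound independent of both the multiplicity and the masses. Section 6 makes the comparison.

Only the phase space stage of event generation is improved. A peaked matrix element or tight cuts cost the same additional factor as they would with a perfectly flat generator. All results are analytic and assume exact arithmetic and ideal random numbers. No program has been run.

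## 2 Physics

The following notation is used throughout:

$$
j=n-2,\qquad d=2j+1,\qquad T=M-\mu,\qquad z=\beta M,\qquad z_i=\beta m_i .
$$

Also $y_+=\max(y,0)$, and

$$
B_\nu(y)=\int_0^\infty dX\,X^{\nu-1}e^{-X-y^2/4X}=2(y/2)^\nu K_\nu(y),\qquad B_\nu(0)=\Gamma(\nu),
$$

where $K_\nu$ is the modified Bessel function.

### 2.1 Light-Cone Phase Space

Let $p^\pm=E\pm p_z$ and $p_i^+=Mx_i$, and let $\mathbf k_i$ be the transverse momenta. Then $d^3p/2E=dx\,d^2k/2x$ and $\delta(E)\delta(p_z)=2\delta(p^+)\delta(p^-)$. With $\mathbf k_i=\sqrt{x_i}\,\mathbf u_i$ this gives

$$
d\Phi_n=2^{1-n}\,dx\;\delta^2\Big(\sum_i\sqrt{x_i}\,\mathbf u_i\Big)\,
\delta\Big(M^2-V(x)-\sum_i\mathbf u_i^2\Big)\prod_i d^2u_i . \tag{2}
$$

Here $dx=\delta(1-\sum x_i)\prod dx_i$ is the flat measure on the simplex, and

$$
V(x)=\sum_i\frac{m_i^2}{x_i}=\mu^2+\sum_i\frac{(m_i-\mu x_i)^2}{x_i}.
$$

Since $(\sqrt{x_1},\dots,\sqrt{x_n})$ is a unit vector, the first delta function in (2) restricts $u$ to a subspace of dimension $2n-2$ with unit Jacobian. At fixed $x$, therefore, $u$ is uniform on the sphere of squared radius $M^2-V(x)$ in that subspace. Integrating over the sphere gives

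$$
\Phi_n=\frac{(\pi/2)^{n-1}}{j!}\,F(M),\qquad F(M)=\int dx\,\big(M^2-V(x)\big)_+^{\,j}. \tag{3}
$$

The infimum of $V$ is $\mu^2$, so $F(M)>0$ exactly when $M>\mu$.

These variables are standard in light-front physics; see for example the massive parton gas of Jia and Vary, arXiv:1812.09340. Larkoski and Melia, arXiv:2008.06508, describe massless phase space as the product of a simplex and a sphere. The task that remains for massive particles is to generate $x$ with a density proportional to $(M^2-V)_+^j$.

### 2.2 Longitudinal Momenta

The first step draws independent $X_i>0$ with the densities

$$
\frac{1}{B_1(z_i)}\exp\Big(-X_i-\frac{z_i^2}{4X_i}\Big) \tag{4}
$$

and sets $A=\sum X_i$ and $x_i=X_i/A$. The joint density of $A$ and $x$ is

$$
\frac1Z\,A^{j+1}\exp\Big(-A-\frac{\beta^2V(x)}{4A}\Big),\qquad Z=\prod_iB_1(z_i). \tag{5}
$$

The idea of starting from independent thermal particles comes from MAMBO and from RAMBO, by Kleiss, Stirling, and Ellis, Comput. Phys. Commun. 40, 359 (1986).

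Equation (4) is a generalized inverse Gaussian distribution. Uniformly fast generators for it are known; see Devroye, Stat. Comput. 24, 239 (2014). For completeness, here is a short one using the two-root method of Michael, Schucany, and Haas, Am. Stat. 30, 88 (1976).

For $z_i=0$, take $X=-\ln U$ with $U$ uniform on $(0,1)$. Otherwise put

$$
c=\sqrt{z_i/2},\qquad \xi=\sqrt X-c^2/\sqrt X,\qquad \rho=\sqrt{\xi^2+4c^2}.
$$

Then $X=(\rho+\xi)^2/4$, and the density of $\xi$ is proportional to $e^{-\xi^2}(\rho+\xi)^2/\rho$. The density of $t=|\xi|$ is thus proportional to $e^{-t^2}(t^2+2c^2)/\rho$.

Draw $t$ from $(t+c)e^{-t^2}$. This means taking $t=\sqrt{-\ln U}$ with probability $1/(1+c\sqrt\pi)$, and otherwise the modulus of a Gaussian of variance $1/2$. Keep $t$ with probability $(t^2+2c^2)/[(t+c)\rho]$. This probability lies between $2/3$ and $1$, because

$$
t^2+c^2\le(t+c)^2\le2(t^2+c^2),\qquad (t^2+c^2)\rho^2=(t^2+2c^2)^2+c^2t^2,
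$$

and $8c^2t^2\le(t^2+2c^2)^2$. Finally take $\xi=\pm t$ with probabilities in the ratio $(\rho+t)^2:(\rho-t)^2$. A rejection here affects only one particle, so each $X_i$ needs at most $3/2$ attempts on average.

### 2.3 Acceptance

The second step computes

$$
G=\frac{\beta^2\big(M^2-V(x)\big)}{4A}
$$

and keeps the trial with probability

$$
P_{\rm acc}=\Big(\frac{G_+}{j}\Big)^{j}e^{\,j-G}. \tag{6}
$$

The maximum of this expression is one, at $G=j$, so no maximum weight has to be estimated. After a rejection the first step is repeated.

When (5) is multiplied by (6), $V$ cancels in the exponent. The product is

$$
\frac1Z\Big(\frac{e\beta^2}{4j}\Big)^{j}\;\big(M^2-V(x)\big)_+^{\,j}\;A\,e^{-A-z^2/4A}.
$$

For accepted trials, $x$ is therefore independent of $A$ and has exactly the distribution required by (3), whatever the value of $\beta$. The integral of the product is the efficiency,

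$$
\epsilon(\beta)=\Big(\frac{e\beta^2}{4j}\Big)^{j}\,\frac{B_2(z)\,F(M)}{Z}. \tag{7}
$$

If all the masses vanish, $x$ is already uniform in (5) and the test may be skipped.

### 2.4 Transverse Momenta

The third step draws $n$ independent two-dimensional standard Gaussians $\mathbf g_i$ and sets

$$
\mathbf v_i=\mathbf g_i-\sqrt{x_i}\sum_l\sqrt{x_l}\,\mathbf g_l,\qquad
\mathbf u_i=\mathbf v_i\left(\frac{M^2-V(x)}{\sum_l\mathbf v_l^2}\right)^{1/2}.
$$

The vector $v$ is the orthogonal projection of $g$ on the subspace of Section 2.1. It is isotropic in that subspace, so $u$ is uniform on the required sphere. The momenta

$$
\mathbf k_i=\sqrt{x_i}\,\mathbf u_i,\qquad p_i^+=Mx_i,\qquad p_i^-=\frac{m_i^2+\mathbf k_i^2}{Mx_i}
$$

then have the distribution (2). This proves exactness. In particular the events are isotropic, even though their construction singles out an axis.

## 3 Efficiency

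Equation (7) contains the unknown phase space volume. The denominator $Z$ is a thermal average of the same volume over energy, however, and a concavity property limits how large that average can be.

### 3.1 Bessel Functions

Define $L_\nu(y)=e^yB_\nu(y)$. A standard representation of $K_\nu$ gives

$$
L_\nu(y)=\frac{\Gamma(\nu)}{\Gamma(2\nu)}\int_0^\infty dt\,e^{-t}\,[t(t+2y)]^{\nu-1/2}.
$$

Four properties follow for $y>0$.

(a) For $\nu=1,2$ one has $0\le yL_\nu'/L_\nu\le\nu-\tfrac12$, since this holds for the integrand.

(b) $L_1$ is concave, since its integrand is.

(c) $L_1(y)/\sqrt y$ is log-convex. The second derivative of $\ln(2+t/y)$ is $1/y^2-4/(2y+t)^2\ge0$, and an integral of log-convex functions is log-convex.

(d) $L_2$ is log-concave. Its integrand is jointly log-concave in $(t,y)$, and integrating out a variable preserves log-concavity by the theorem of Prékopa, Acta Sci. Math. (Szeged) 34, 335 (1973).

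Let $\lambda=L_1'(z)/L_1(z)$. The identities $(zK_1)'=-zK_0$ and $K_2=K_0+2K_1/z$ give $K_2/K_1=1-\lambda+2/z$. Since $\lambda\le1/(2z)$ by (a),

$$
K_2(z)/K_1(z)\ \ge\ 1+\lambda. \tag{8}
$$

### 3.2 Sum Rule

The density (5) integrates to one. Insert $1=\int_0^\infty dG\,G^je^{-G}/j!$ under the integral, and change variables from $G$ to $W>0$ by $G=\beta^2(W^2-V)/4A$. All powers of $A$ cancel, and the $A$ integral gives $B_1(\beta W)$. Hence

$$
Z=\frac2{j!}\Big(\frac{\beta^2}4\Big)^{j+1}\int_\mu^\infty dW\,h(W)\,B_1(\beta W),\qquad h(W)=WF(W).
$$

Substituting this in (7) and using $2B_2(z)/z=B_1(z)K_2(z)/K_1(z)$ gives

$$
\epsilon(\beta)=\frac{\sigma(j)}{J}\,\frac{K_2(z)}{K_1(z)},\qquad
J=\beta\int_\mu^\infty dW\,\frac{h(W)}{h(M)}\,\frac{B_1(\beta W)}{B_1(\beta M)}. \tag{9}
$$

### 3.3 Concavity

*For any masses, $h(W)^{1/d}$ is concave on $W>\mu$.*

To see this, consider the points $(W,a_1,\dots,a_{n-1},y_1,\dots,y_j)$ that satisfy

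$$
a_i>0\quad(i=1,\dots,n),\qquad 0<y_l<W-\sum_{i=1}^n\frac{m_i^2}{a_i}\quad(l=1,\dots,j),
$$

where $a_n=W-a_1-\dots-a_{n-1}$. The upper limit on $y_l$ is a concave function of $(W,a)$, so these points form a convex set. Its section at fixed $W$ has dimension $n-1+j=d$. Putting $a_i=Wx_i$, the volume of the section is

$$
\int\prod_{i<n}da_i\,\Big(W-\sum_i\frac{m_i^2}{a_i}\Big)_+^{j}=W^{\,n-1-j}F(W)=h(W). \tag{10}
$$

Brunn's theorem says that the $d$-th root of the volume of the parallel $d$-dimensional sections of a convex set is concave where the sections are nonempty. See Gardner, Bull. Amer. Math. Soc. 39, 355 (2002). This proves the claim.

### 3.4 Lower Bound

Let $\gamma$ be the right derivative of $\ln h$ at $W=M$. The ratio

$$
h(W)/W^d=\int dx\,(1-V/W^2)_+^j
$$

is nondecreasing, so $\gamma M\ge d$. The concave function $h^{1/d}$ lies below its tangent, and therefore

$$
\frac{h(W)}{h(M)}\le\Big(1+\frac{\gamma(W-M)}d\Big)_+^{d}.
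$$

Now take $\beta=\gamma$ and put $v=\beta(W-M)$. The right side vanishes unless $v>-d$, and in that range $z+v>0$ because $z\ge d$. Property (b) gives

$$
\frac{B_1(z+v)}{B_1(z)}\le e^{-v}(1+\lambda v).
$$

It follows that

$$
J\le\int_{-d}^\infty dv\,\Big(1+\frac vd\Big)^{d}e^{-v}(1+\lambda v)=\sigma(d)\,(1+\lambda),
$$

where the last step is a gamma function integral in $v+d$. Combining this with (8) and (9),

$$
\epsilon(\gamma)\ \ge\ \frac{\sigma(j)}{\sigma(2j+1)}=\epsilon_n . \tag{11}
$$

In Binet's form of Stirling's formula, $\sigma(a)=\sqrt{2\pi a}\,e^{\theta(a)}$ with $\theta$ decreasing to zero. Hence $\epsilon_n\to1/\sqrt2$, and

$$
\epsilon_n>\sqrt{j/(2j+1)}.
$$

This square root increases with $j$. It exceeds $\epsilon_3=9/(2e^2)$ for $j\ge3/2$, and it exceeds $0.7$ for $j\ge25$, that is, for $n\ge27$.

### 3.5 Temperature

The number $\gamma$ is not known in closed form. It is not needed, because the best value of $\beta$ can be found without knowing $F(M)$.

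Let $r$ be the number of nonzero masses. Up to a term independent of $\beta$, Eq. (7) reads

$$
\ln\epsilon=\Big(2j-\frac r2\Big)\ln\beta-\beta T+\ln L_2(\beta M)-\sum_{m_i>0}\ln\frac{L_1(\beta m_i)}{\sqrt{\beta m_i}}.
$$

For $n\ge3$ one has $2j-r/2\ge3n/2-4>0$. By (c) and (d), $\ln\epsilon$ is then strictly concave in $\beta$. In terms of $b=\beta T$,

$$
\frac{d\ln\epsilon}{db}=\frac Sb-1,\qquad
S=2j+\frac{zL_2'(z)}{L_2(z)}-\sum_{m_i>0}\frac{z_iL_1'(z_i)}{L_1(z_i)}.
$$

By (a), $S$ always lies in the interval

$$
[\,b_-,b_+\,]=\big[\,2j-\tfrac r2,\ 2j+\tfrac32\,\big]. \tag{12}
$$

The efficiency therefore has a unique maximum $\beta_*$, and $\beta_*T$ lies in (12). Differentiating (7) directly shows that $\beta_*$ is the root of

$$
M\,\frac{K_1(\beta M)}{K_2(\beta M)}-\sum_{m_i>0}m_i\,\frac{K_0(\beta m_i)}{K_1(\beta m_i)}=\frac{2j}{\beta}. \tag{13}
$$

Since $\epsilon(\beta_*)\ge\epsilon(\gamma)$, Eq. (11) proves Eq. (1).

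### 3.6 Threshold Limit

Fix the masses with $\mu>0$, and suppose that $h(W)\sim C(W-\mu)^\kappa$ as $W\to\mu$. Then

$$
\lim_{T\to0}\epsilon(\beta_*)=\sigma(j)/\sigma(\kappa). \tag{14}
$$

To prove this, put $W=\mu+Tw$ in (9):

$$
J=b\int_0^\infty dw\;\frac{h(\mu+Tw)}{h(\mu+T)}\;\frac{L_1(\beta\mu+bw)}{L_1(\beta\mu+b)}\;e^{-b(w-1)}.
$$

Let $T\to0$ at fixed $b$. The first ratio tends to $w^\kappa$, and it is at most $\max(1,w)^d$ because $h^{1/d}$ is positive, increasing, and concave. By (a), the second ratio tends to one and is at most $\max(1,w)^{1/2}$.

Dominated convergence gives $J\to\Gamma(\kappa+1)e^bb^{-\kappa}$, uniformly for $b$ in compact subsets of $(0,\infty)$. The minimum of this limit is $\sigma(\kappa)$, at $b=\kappa$. Since $K_2(z)/K_1(z)\to1$ and $\beta_*T$ stays in (12), Eq. (14) follows.

If only $m_1$ is nonzero, put $y=1-x_1$. Then

$$
F(W)=\frac1{j!}\int_0^1dy\;y^j\Big(W^2-\frac{m_1^2}{1-y}\Big)_+^j ,
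$$

which gives $\kappa=2j+1$. The limit (14) equals $\epsilon_n$, so the constant in (1) cannot be raised.

If all the masses are nonzero, $V$ has a nondegenerate minimum inside the simplex. Then $\kappa=j+(n-1)/2=(3n-5)/2$, and the threshold efficiency tends to $\sqrt{2/3}$ at large $n$.

## 4 Input and Output

### 4.1 Initialization

The input consists of $M$ and the masses. Equation (13) is solved once, by bisection on the interval (12). There $|d\ln\epsilon/db|\le b_+/b_--1\le6$. An error $\eta$ in $b$ thus leaves at least a fraction $e^{-6\eta}$ of the optimal efficiency, and $\eta=0.002$ keeps the efficiency above 60%.

This takes $O(\log n)$ steps, each with one ratio of Bessel functions for $M$ and one for each distinct nonzero mass. An inaccurate $\beta$ never biases the events.

### 4.2 Events

The trials are independent, so the accepted events are independent too. On average an event uses fewer than $1.7n$ variables $X_i$, together with $2n$ Gaussians and $O(n)$ elementary operations. No equation is solved and no boost is made inside the event loop. The order $n$ is optimal, since $n$ momenta must be written out.

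### 4.3 Weights and Volume

Equations (3) and (7) give $\Phi_n=\epsilon\,\bar\Phi_n$, where

$$
\bar\Phi_n=\frac{(\pi/2)^{n-1}}{j!}\Big(\frac{4j}{e\beta^2}\Big)^{j}\,\frac{\prod_iB_1(\beta m_i)}{B_2(\beta M)}.
$$

At $\beta=\beta_*$ one therefore has, for all masses and energies,

$$
\epsilon_n\,\bar\Phi_n\ \le\ \Phi_n\ \le\ \bar\Phi_n .
$$

This is a two-sided bound at finite $n$. The statistical formula of Lurçat and Mazur, Nuovo Cim. 31, 140 (1964), is by contrast an asymptotic approximation.

For weighted running, give each trial the weight $\bar\Phi_nP_{\rm acc}$, whose mean is $\Phi_n$. Since $P_{\rm acc}^2\le P_{\rm acc}$, its relative variance at $\beta_*$ is at most $1/\epsilon_n-1<0.65$.

## 5 Extra Dimensions

ISAJET 7.48 also generates a Kaluza-Klein graviton recoiling against a jet or a photon. For $\delta\ge2$ extra dimensions, the sum over the tower is replaced by an integral with measure proportional to $m^{\delta-1}dm$; see Giudice, Rattazzi, and Wells, hep-ph/9811291. LCGEN can generate the graviton mass together with the momenta of any number of other particles. That is, it samples $m_n^{\delta-1}dm_n\,d\Phi_n$ exactly for any $n\ge2$, again with efficiency at least $9/(2e^2)$.

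Write $m_n=|\mathbf q|$, where $\mathbf q$ has the flat measure in $\delta$ dimensions, and put $\mathbf q=\sqrt{x_n}\,\mathbf u_0$. Omit particle $n$ from $V$, $\mu$, and $r$. The sphere in (2) gains the $\delta$ components of $\mathbf u_0$, and the density of $x$ becomes proportional to

$$
x_n^{\delta/2}\big(M^2-V(x)\big)_+^{\,j},\qquad j=n-2+\delta/2 .
$$

Three changes are needed in the algorithm:

- Draw $X_n$ from $X^{\delta/2}e^{-X}$, by taking half the sum of the squares of $\delta+2$ standard Gaussians. Its factor in $Z$ is $\Gamma(1+\delta/2)$.
- Use the new value of $j$ in (6) and (13), and leave particle $n$ out of the sum in (13).
- Append $\delta$ unprojected Gaussians to $v$ before normalizing it. These give $\mathbf u_0$ and hence $m_n$.

Absorb $x_n^{\delta/2}$ into $dx$. The power of $A$ in (5) is $n-1+\delta/2=j+1$, as before. Sections 2.3 and 3.2 therefore hold unchanged, with $j!=\Gamma(j+1)$.

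The integrand of (10) acquires a factor $a_n^{\delta/2}$, and the integral is still $h(W)$. A weighted geometric mean of positive concave functions is concave, so the integrand is $\phi^p$ with $\phi$ concave and $p=j+\delta/2$.

Brunn's theorem is now replaced by its extension due to Borell, Period. Math. Hungar. 6, 111 (1975), and Brascamp and Lieb, J. Funct. Anal. 22, 366 (1976). If $\phi(W,a)\ge0$ is concave on a convex subset of $\mathbb R^{1+N}$ and $p>0$, then $(\int\phi^p\,d^Na)^{1/(p+N)}$ is concave in $W$ where it is positive. Here $N=n-1$, so $p+N=2j+1=d$.

Section 3.4 then applies. So does Section 3.5, because $r\le n-1\le j$ makes $2j-r/2$ positive. Since $j$ is one of $1,\tfrac32,2,\dots$, the efficiency is at least $\sigma(j)/\sigma(2j+1)\ge9/(2e^2)$.

## 6 Changes from Earlier Generators

### 6.1 Recursive Generators and RAMBO

The efficiencies of these methods can be calculated exactly for $n$ equal masses $m$ in the limit $T\to0$. Each method is given its true maximum weight.

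The ISAJET manual does not specify its recursion, so the standard form is used here: GENBOD, by James, CERN 68-15. The kinetic energies $t_l$ released in the $n-1$ successive two-body decays are uniform on a simplex. At threshold the weight is proportional to $\prod\sqrt{t_l}$, which is largest for equal $t_l$. The Dirichlet integral gives

$$
\epsilon_{\rm rec}=\frac{(n-2)!\;\Gamma(3/2)^{n-1}\,(n-1)^{(n-1)/2}}{\Gamma\big(3(n-1)/2\big)}.
$$

RAMBO rescales a massless event and assigns it the weight

$$
\Phi_n^0\,\Big(\frac{\sum|\vec p_i|}M\Big)^{2n-3}\,\frac{M}{\sum\vec p_i^{\,2}/E_i}\,\prod_i\frac{|\vec p_i|}{E_i},
\qquad \Phi_n^0=\frac{(\pi/2)^{n-1}M^{2n-4}}{(n-1)!\,(n-2)!}.
$$

At threshold $\sum\vec p_i^{\,2}=2mT\equiv np_0^2$. The maximum is then $\Phi_n^0(p_0/m)^{3n-5}$, reached when all $|\vec p_i|=p_0$. The mean weight is the nonrelativistic volume

$$
\frac{(2m)^{1-n}\,n^{-3/2}\,\pi^{3(n-1)/2}\,(np_0^2)^{(3n-5)/2}}{\Gamma\big(3(n-1)/2\big)}.
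$$

Their ratio is

$$
\epsilon_{\rm RAMBO}=\frac{\pi^{(n-1)/2}\,(n-1)!\,(n-2)!}{n^{n/2}\;\Gamma\big(3(n-1)/2\big)}.
$$

Up to powers of $n$, these efficiencies fall like $(2\pi e/27)^{n/2}\approx0.795^n$ and $(8\pi/27e)^{n/2}\approx0.585^n$. The table evaluates the two formulas along with Eqs. (14) and (1).

| $n$ | Recursive, threshold | RAMBO, threshold | LCGEN, threshold | LCGEN, bound for all inputs |
|---|---|---|---|---|
| 3 | 0.785 | 0.605 | 0.736 | 0.609 |
| 5 | 0.493 | 0.212 | 0.783 | 0.665 |
| 10 | 0.156 | 0.015 | 0.803 | 0.690 |
| 20 | 0.016 | $7.0\times10^{-5}$ | 0.810 | 0.699 |
| 50 | $1.6\times10^{-5}$ | $7.3\times10^{-12}$ | 0.814 | 0.704 |

The older methods can have the higher acceptance for very small $n$ or for negligible masses. By (1), their advantage is never more than a factor of 1.65.

Later variants of RAMBO were designed for invertibility and speed. They include that of Plätzer, arXiv:1308.2922, and FastRambo in the MadSpace library of Heimel, Mattelaer, and Winterhalder, arXiv:2602.06895. The first is flat for massless particles and nearly flat for light ones. The second gives up exact flatness.

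### 6.2 Generators for Heavy Particles

MAMBO boosts thermal momenta to their rest frame, solves an equation in each event for a rescaling factor, and rejects on the resulting weight. The efficiencies of about 30% for 30 electroweak bosons and 6% for 120 are quoted by Gibbs and Webber, hep-ph/9504232. Equation (1) guarantees more than 70% in both cases and at every higher multiplicity.

NUPHAZ, by Block, Comput. Phys. Commun. 69, 459 (1992), uses massless phase space as a comparison function. Mereš, Melo, Tomášik, Balek, and Černý, arXiv:1101.3339, report that it becomes slow when the masses take up much of the energy. Their alternative, REGGAE, applies repeated two-body collisions to a starting event. It reaches the phase space distribution only in the limit of many collisions, and the number used is chosen empirically. LCGEN needs no equilibration, since every accepted event has the exact distribution.
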